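\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{fullpage}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Local Skew in Gradient Clock Synchronization:\\ the Exact Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradient clock synchronization asks a network to keep the clocks of neighbors close, although hardware clocks drift by up to $\rho$, message delays are uncertain by $u$, and a logical clock may run at most $1+\mu$ times as fast as its hardware clock. The best possible skew between neighbors is known to grow logarithmically with the diameter $D$. The coefficient of this growth depends on $\sigma=\mu/\rho$, and the known upper and lower bounds on it meet only in the limit $\sigma\to\infty$.

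We determine this coefficient for every $\sigma\geq1$, in the regime where the drift accumulated during one message delay is negligible compared with $u$. On every network, the optimal local skew is $(c(\sigma)+o(1))\,u\ln D+O(u)$, where $c(\sigma)$ is the maximum of $(1-\sigma/b)/\ln b$ over the integers $b\geq2$. It is attained by a deterministic protocol that uses two clock rates and has the optimal coefficient at all distances simultaneously. This improves the best known coefficient $1/\ln\sigma$ for every $\sigma$. For $\sigma=1$, the least value at which skews can be bounded, the optimum is $(\frac12+o(1))\,u\log_2D+O(u)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Processors that communicate by messages of uncertain delay cannot agree exactly on the time~\cite{LL84}. If each delay is uncertain by $u$ and the network has diameter $D$, then some two clocks can be forced to differ by $uD/2$~\cite{BW01}. Many applications, such as scheduling radio transmissions or clocking a chip, depend only on the \emph{local skew}, which is the largest difference between the clocks of two neighbors. \emph{Gradient clock synchronization} is the task of minimizing it while all clocks keep advancing.

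Fan and Lynch~\cite{FL06} introduced the task and proved that the local skew is $\Omega(\log D/\log\log D)$. Lenzen, Locher, and Wattenhofer gave a protocol with local skew $O(\log D)$~\cite{LLW08} and then a lower bound of the same order~\cite{LLW10}. The latter paper also studies the other parameters. Let $\rho$ bound the hardware drift, let $1+\mu$ be the largest factor by which a processor may speed up its clock, and let $\sigma=\mu/\rho$. For small $\mu$ and large enough $\sigma$, the optimum is $\Theta(u\log_\sigma D)$, and the two bounds of~\cite{LLW10} are asymptotically a factor of two apart. The approach was later extended to heterogeneous links~\cite{KO09}, dynamic networks~\cite{KLLO10}, Byzantine faults~\cite{BLR19}, and slowly changing measurement errors~\cite{L25}.

Since $\log D$ grows slowly, the constants matter, and they have been tracked in work on hardware implementations. For $\sigma>2$, Bund \emph{et al.}~\cite{BFLMR20} bound the local skew by $(2\lceil\log_\sigma\frac{\sigma D}{\sigma-2}\rceil+1)\kappa$. Here $\kappa$ must exceed twice the error with which a processor estimates the clock of a neighbor, so that $\kappa=u+O(\mu d)$ when delays are at most $d$. The best bound that we know is stated by Bund, F\"ugger, and Medina~\cite[Theorem~3.4]{BFM23}. It is the same expression without the leading factor $2$. The coefficient of $u\ln D$ in this bound is $1/\ln\sigma$, which is asymptotically right as $\sigma\to\infty$. To our knowledge, the optimal coefficient was not known for any value of $\sigma$, and no logarithmic bound was known for $\sigma=1$.

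In this paper, we show that for every fixed $\sigma\geq1$, as $\rho d/u\to0$, the optimal coefficient is
\begin{equation}\label{eq:c}
c(\sigma)=\max_{b\in\{2,3,\ldots\}}\frac{1-\sigma/b}{\ln b}.
\end{equation}
Our negative result (Section~\ref{sec:negative}) is that every protocol, on every network of diameter $D$, has local skew at least $c(\sigma)(u-\rho d)\ln D-u-\mu d$. Its proof is the nested-path construction of~\cite{FL06,LLW10}, with gains and losses counted exactly.

Our main contribution is the positive result (Section~\ref{sec:positive}), a protocol that matches this bound. As in~\cite{LLW10,KO09}, processors switch between a slow and a fast mode, but the switching rule is different. A processor cuts a path into $k$ pieces, adds up the largest skews that the pieces could separately have, and averages over a distribution of $k$ whose mean is $\sigma$. It then obeys the shortest path on which this quantity is near its limit. The largest skew compatible with the observations is obtained from shortest paths, a method due to~\cite{HMM85,AHR96} and, for drifting clocks, to Patt-Shamir and Rajsbaum~\cite{PR94}. Unlike the protocols of~\cite{LLW10,BFLMR20}, ours uses large messages and needs to know the topology. Table~\ref{table1} compares the coefficients, and Section~\ref{sec:conclusion} lists what remains open.

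\begin{table}[!h]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$\sigma=\mu/\rho$ & $1$ & $2$ & $3$ & $10$ & $100$\\
\hline\hline
Upper bound of~\cite{BFM23} & -- & -- & $0.910$ & $0.434$ & $0.217$\\
\hline
Optimum $c(\sigma)$ (Prop.~\ref{prop:lower} and~\ref{prop:upper}) & $0.721$ & $0.373$ & $0.304$ & $0.205$ & $0.131$\\
\hline
Maximizer $b$ in~\eqref{eq:c} & $2$ & $5$ & $10$ & $49$ & $764$\\
\hline
\end{tabular}
\caption{Coefficient of $u\ln D$ in the local skew, in the limit $\rho d/u\to0$}
\label{table1}
\end{table}

\section{Model, Problem and Specifications}\label{sec:model}

The network is a finite connected undirected graph $G=(V,E)$ of diameter $D\geq1$, and $\dist$ is its hop distance. Every processor knows $G$, its own position in $G$, and the parameters $\rho$, $\mu$, $d$, and $u$ below. There are no faults.

\paragraph{Clocks and messages.} All processors start at real time $0$, but they cannot read real time. Processor $p$ reads a \emph{hardware clock} $H_p$ such that $H_p(0)=0$ and
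\[
t'-t\leq H_p(t')-H_p(t)\leq(1+\rho)(t'-t)\qquad(0\leq t\leq t'),
\]
where $0<\rho\leq1/4$. A message between neighbors has a delay in $[d-u,d]$, where $0<u\leq d$. Protocols are deterministic and send finitely many messages in bounded time. The behavior of a processor depends only on its hardware clock value, the messages it has received, and the hardware times of their receipt. An \emph{execution} is given by a choice of hardware clocks and delays within these bounds.

\paragraph{Gradient clock synchronization.} Each processor $p$ outputs a \emph{logical clock} $L_p$. We use the rate constraint of~\cite{BFLMR20,BFM23}. Section~\ref{sec:conclusion} shows that the results also hold if rates are constrained with respect to real time.

\begin{definition}[admissible protocol]\label{def:adm}
A protocol is \emph{admissible} if, in every execution, every processor $p$ has $L_p(0)=0$ and
\[
H_p(t')-H_p(t)\leq L_p(t')-L_p(t)\leq(1+\mu)\bigl(H_p(t')-H_p(t)\bigr)\qquad(0\leq t\leq t').
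\]
\end{definition}

\begin{definition}[skew]
The \emph{skew at distance $\ell$} of a protocol is the supremum of $L_p(t)-L_q(t)$ over all executions, all times $t$, and all $p,q$ with $\dist(p,q)=\ell$. Its \emph{local skew} is its skew at distance $1$.
\end{definition}

Let $\sigma=\mu/\rho$. If $H_p$ runs at rate $1+\rho$ and $H_q$ at rate $1$, then $L_p(t)-L_q(t)\geq(\rho-\mu)t$. Skews are thus unbounded when $\sigma<1$, and we assume $\sigma\geq1$.

The expression maximized in~\eqref{eq:c} is positive for $b>\sigma$ and tends to $0$, so the maximum exists. From now on $c=c(\sigma)$, and $b$ is a fixed maximizer. We have $b>\sigma$ and $0<c\leq c(1)=1/(2\ln2)$.

\section{Impossibility Result}\label{sec:negative}

We first show that, after a suitable waiting time, a skew of almost $u$ per edge can be added to a path without any processor noticing (Lemma~\ref{lem:shift}). Applying this to shorter and shorter paths gives the lower bound (Proposition~\ref{prop:lower}). In this section, we fix an admissible protocol and a shortest path $v_0,\ldots,v_D$ between two processors at distance $D$.

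\subsection{Preliminaries}

Let $\rho'=\rho/(1+\rho)$ and $u_0=u-\rho'd$.

\begin{lemma}\label{lem:shift}
Assume $u_0>0$. Every execution can be continued from any time $t$ to an execution $\mathcal{E}$ in which all hardware clocks have rate $1$ after $t$ and the following holds. For all integers $0\leq i<i+\ell\leq D$, there is an execution $\mathcal{E}'$ in which $L_{v_i}-L_{v_{i+\ell}}$, at time $t^*=t+d+u_0\ell/\rho$, is larger than in $\mathcal{E}$ by at least $u_0\ell$.
\end{lemma}

\begin{proof}
In $\mathcal{E}$, messages sent by time $t$ keep their delays. A later message from $p$ to $q$ has delay $d$ if $q$ is strictly closer to $v_0$ than $p$ is. Otherwise it has delay $(1+\rho)(d-u)=d-(1+\rho)u_0$. Both values lie in $[d-u,d]$.

Let $\tau=u_0\ell/\rho'$. Let $\varphi(p)$ be the number $(i+\ell-\dist(v_0,p))/\ell$ truncated to $[0,1]$, and let $\chi(r)$ be the number $r-t-d$ truncated to $[0,\tau]$. Define $\mathcal{E}'$ by moving whatever happens at $p$ at time $r$ in $\mathcal{E}$ to time $r-\rho'\varphi(p)\chi(r)$. This map is the identity up to time $t+d$, and its slope lies in $[1/(1+\rho),1]$. Hence the hardware clocks of $\mathcal{E}'$ are valid, and messages sent by time $t$ are unaffected.

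A message from $p$ to $q$ sent at time $r>t$ with delay $\lambda$ in $\mathcal{E}$ has, in $\mathcal{E}'$, the delay
\[
\Bigl[\lambda-\rho'\varphi(q)\bigl(\chi(r+\lambda)-\chi(r)\bigr)\Bigr]+\rho'\chi(r)\bigl(\varphi(p)-\varphi(q)\bigr).
\]
The bracket lies in $[\lambda/(1+\rho),\lambda]$. The last term has absolute value at most $\rho'\tau/\ell=u_0$.
\begin{description}
\item[Case 1:] $q$ is strictly closer to $v_0$ than $p$ is.\\
The last term is at most $0$, so the delay lies between $d/(1+\rho)-u_0=d-u$ and $d$.
\item[Case 2:] $q$ is not closer to $v_0$ than $p$ is.\\
The last term is at least $0$, so the delay lies between $d-u$ and $d-(1+\rho)u_0+u_0\leq d$.
\end{description}
Thus $\mathcal{E}'$ is an execution, and every processor sees the same events at the same hardware times as in $\mathcal{E}$. Since $\varphi(v_{i+\ell})=0$, the clock of $v_{i+\ell}$ is unchanged. Since $\varphi(v_i)=1$, the value of $L_{v_i}$ at time $t^*$ in $\mathcal{E}'$ is its value at time $t+d+\tau=t^*+u_0\ell$ in $\mathcal{E}$. Logical clocks have rate at least $1$, which gives the claim.
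\end{proof}

\subsection{Impossibility Result due to Bounded Clock Rates}

\begin{proposition}\label{prop:lower}
For $1\leq\ell\leq D$, every admissible protocol has skew at distance $\ell$ at least
\[
c\,(u-\rho d)\,\ell\ln(D/\ell)-u\ell-\mu d.
\]
\end{proposition}

\begin{proof}
We may assume $u>\rho d$, so that $u_0>0$. Let $m=\lfloor\log_b(D/\ell)\rfloor$ and $\ell_k=\ell b^{m-k}$. Define
\[
a_0=0,\qquad a_{k+1}=a_k+u_0(1-\sigma/b)-\mu d/\ell_k.
\]
We show that, for $0\leq k\leq m$, some execution has $L_{v_i}(t)-L_{v_{i+\ell_k}}(t)\geq a_k\ell_k$ for some $i$ and $t$. For $k=0$, take $i=t=0$.

Assume the claim for some $k<m$. Continue the execution from $t$ as in Lemma~\ref{lem:shift}, and let $t^*=t+d+u_0\ell_{k+1}/\rho$. After time $t$, all logical clocks of $\mathcal{E}$ have rates in $[1,1+\mu]$. So the difference $L_{v_i}-L_{v_{i+\ell_k}}$ loses at most $\mu(t^*-t)=\mu d+\sigma u_0\ell_{k+1}$ by time $t^*$. Cut the path from $v_i$ to $v_{i+\ell_k}$ into $b$ paths of length $\ell_{k+1}$. At time $t^*$, the difference across one of them is at least
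\[
\frac{a_k\ell_k-\mu d-\sigma u_0\ell_{k+1}}{b}=(a_{k+1}-u_0)\ell_{k+1}.
\]
Lemma~\ref{lem:shift} adds $u_0\ell_{k+1}$ to it, which completes the induction.

Finally, $\sum_{k<m}\ell/\ell_k\leq1$ gives $a_m\ell\geq m\,u_0(1-\sigma/b)\ell-\mu d$. The result follows from $m\geq\ln(D/\ell)/\ln b-1$ and $u-\rho d\leq u_0\leq u$.
\end{proof}

\section{An Optimal Protocol for Arbitrary Networks}\label{sec:positive}

We now give a protocol whose skew at distance $\ell$ is at most $f(\ell)$, where
\[
\bar u=u+4\rho d,\qquad \eps=\mu d,\qquad \gamma=c\,\bar u+42\,e^{2/c}\eps,\qquad
f(s)=s\Bigl(\gamma\ln\frac Ds+2\gamma+2\bar u\Bigr).
\]
A \emph{scale} is an integer $s\in\{1,\ldots,2D\}$. Since $c\leq1/(2\ln2)$ and $2-\ln2>1.3$, we have
\begin{equation}\label{eq:consts}
e^{2/c}\geq16,\qquad\gamma\geq672\,\eps,\qquad f(s)\geq s\,(1.3\gamma+2\bar u)\ \text{ for every scale }s.
\end{equation}

\subsection{Our Algorithm}

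The protocol bounds a quantity that we call the \emph{pull} of a processor $x$ on a processor $y$. It is the skew between them, increased by the uncertainty that has built up along the way. That uncertainty is counted separately on $k$ pieces, and $k$ has mean $\sigma$. The largest possible skew of one piece drifts at rate at most $\rho$. The pull therefore drifts at rate at most $\sigma\rho=\mu$, and it cannot increase while $x$ is slow and $y$ is fast.

\paragraph{Records.} \emph{Tick} $j\geq0$ of a processor is the moment when its hardware clock reads $jd$. An \emph{event} is a tick, labeled with the logical clock value at that moment, or the receipt of a message, labeled with its hardware time and with the tick at which the message was sent. At each tick, a processor sends its \emph{record} to all neighbors. This is the set consisting of its own ticks so far, its own strictly earlier receipts, the events contained in those received messages, and tick $0$ of every processor.

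If a record $R$ contains a tick of $p$, then it contains all earlier events of $p$. It contains no event of $p$ later than the last such tick. With each receipt, it contains the tick at which the message was sent.

A record $R$ defines the following difference constraints on the unknown real times of its events:
\begin{itemize}
\item every tick $0$ occurs at time $0$;
\item two consecutive events of a processor, $h$ apart in hardware time, are between $h/(1+\rho)$ and $h$ apart;
\item each receipt occurs between $d-u$ and $d$ after the message was sent.
\end{itemize}
The true times are a solution. Let $\delta_R(p,q)$ be the maximum, over all solutions, of the time of the last tick of $q$ in $R$ minus the time of the last tick of $p$ in $R$. Let $L_p^R$ be the logical clock value at the last tick of $p$ in $R$.

\paragraph{Weights.} Let $g(k)=k\ln k$, with $g(0)=0$, and let $\eta_k=g(k+1)-2g(k)+g(k-1)>0$ for $k\geq1$. Define
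\[
\pi_k=c\,\eta_k\quad(1\leq k<b),\qquad \pi_b=1-c\bigl(g(b)-g(b-1)\bigr),\qquad \pi_k=0\quad(k>b).
\]
Lemma~\ref{lem:mean} shows that $\pi$ is a probability distribution with mean $\sigma$.

A \emph{$(k,s)$-route} from $x$ to $y$ is a sequence of processors $x=p_0,p_1,\ldots,p_k=y$, repetitions allowed, with $\sum_i\dist(p_{i-1},p_i)\leq s$. A \emph{triple} $(x,y,s)$ consists of two processors and a scale $s\geq\dist(x,y)$. For a triple and a function $F:V\times V\to\mathbb{R}$, let
\[
W_s[F](x,y)=\sum_{k=1}^b\pi_k\max\Bigl\{\sum_{i=1}^kF(p_{i-1},p_i)\ :\ (p_i)\text{ is a $(k,s)$-route from $x$ to $y$}\Bigr\}.
\]

The protocol is Algorithm~\ref{algo}. The values $\delta_R$ are shortest-path distances in the graph of the difference constraints, and the maxima in $W_s$ are found by dynamic programming. The work at a tick is thus polynomial in $b$ and in the size of the record.

\begin{algorithm}
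\caption{Gradient clock synchronization, code of processor $p$ at its tick $j$.}\label{algo}
\begin{small}
\textbf{Data:}\\
- $R^s$, for each scale $s$: the record that $p$ sent at its tick $\max\{j-10s,0\}$.\\
\textbf{Variable:}\\
- $L_p$: logical clock, initially $0$. It runs at the rate of $H_p$ in slow mode, and $1+\mu$ times as fast in fast mode.\\
\textbf{Macros} (with $\min\emptyset=\infty$)\textbf{:}\\
- For a triple $(x,y,s)$, $Est(x,y,s)=L_x^{R^s}-L_y^{R^s}+W_s[\delta_{R^s}](x,y)$.\\
- $In=\min\{s:\ Est(x,p,s)\geq f(s)-45\eps s\text{ for some triple }(x,p,s)\}$.\\
- $Out=\min\{s:\ Est(p,y,s)\geq f(s)-45\eps s\text{ for some triple }(p,y,s)\}$.\\
\textbf{Rules} (applied after the current record is sent to all neighbors)\textbf{:}\\
$\boldsymbol{(F)} :: In<Out\longrightarrow$ use fast mode until the next tick\\
$\boldsymbol{(S)} :: In\geq Out\longrightarrow$ use slow mode until the next tick
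\end{small}
\end{algorithm}

\subsection{Correctness Proof Road Map}

We prove that no pull at scale $s$ ever exceeds $f(s)$. The danger is that a processor has to be fast because of one large pull and slow because of another. We exclude this by merging the two pulls into a longer one that would already violate its bound. The proof has four steps.
\begin{enumerate}
\item Two routes whose numbers of pieces have law $\pi$ can be combined into one such route, if we are allowed to discard one of them with a suitably bounded probability (Lemmas~\ref{lem:mean} and~\ref{lem:coupling}). This is where the value of $c$ comes from.
\item A record determines past clock offsets up to $\bar u$ per edge (Lemmas~\ref{lem:flood} to~\ref{lem:width}).
\item Pulls change slowly, can be estimated by their endpoints, and can be merged at a controlled loss (Lemmas~\ref{lem:time} to~\ref{lem:merge}).
\item The endpoints of a nearly maximal pull choose the right modes, so the bound is preserved (Lemmas~\ref{lem:modes} and~\ref{lem:closure}).
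\end{enumerate}

\subsection{Properties of the Weights}

\begin{lemma}\label{lem:mean}
The numbers $\pi_k$ form a probability distribution with mean $\sigma$, and $\pi_b\leq c\,\eta_b$.
\end{lemma}

\begin{proof}
By~\eqref{eq:c}, we have $c\,g(k)\geq k-\sigma$ for all $k\geq2$, with equality for $k=b$. The inequality also holds for $k=1$, because $\sigma\geq1$. Hence
\[
c\bigl(g(b)-g(b-1)\bigr)\leq1\leq c\bigl(g(b+1)-g(b)\bigr),
\]
that is, $0\leq\pi_b\leq c\,\eta_b$. Next, $\sum_{k=1}^j\eta_k=g(j+1)-g(j)$. Taking $j=b-1$ shows that the $\pi_k$ add up to $1$. Summing over $1\leq j<b$ gives $\sum_{k<b}(b-k)\eta_k=g(b)$, so the mean is $b-c\,g(b)=\sigma$.
\end{proof}

The next lemma comes from viewing $\pi$ as the law of the number of integers in an interval of random position and length.

\begin{lemma}\label{lem:coupling}
Let $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$. There are random variables $K_1,K_2,K$, each of law $\pi$, and a random variable $Z\in\{0,1,2\}$ such that
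\[
K=\begin{cases}K_1+K_2&\text{if }Z=0,\\ K_2&\text{if }Z=1,\\ K_1&\text{if }Z=2,\end{cases}
\qquad\text{and}\qquad \Pr[Z=i]\leq c\ln\frac1{\alpha_i}\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the measure $\mathrm{d}\xi\,\mathrm{d}\zeta/\zeta$ on the pairs $(\xi,\zeta)\in[0,1)\times(0,\infty)$. Let $N_1$ and $N_2$ count the integers in $(\xi,\xi+\alpha_1\zeta]$ and in $(\xi+\alpha_1\zeta,\xi+\zeta]$ respectively, and let $N=N_1+N_2$. An interval of length $\zeta$, placed uniformly modulo $1$, contains exactly $k$ integers with probability $\max\{1-|\zeta-k|,0\}$. The measure $\mathrm{d}\zeta/\zeta$ is invariant under scaling, and $1/\zeta$ is the second derivative of $\zeta\ln\zeta$. So, for $k\geq1$,
\[
\nu(N=k)=\nu(N_1=k)=\nu(N_2=k)=\int_{k-1}^{k+1}\bigl(1-|\zeta-k|\bigr)\frac{\mathrm{d}\zeta}{\zeta}=\eta_k.
\]
Similarly,
\[
\nu(N\geq1,\ N_i=0)=\int_0^\infty\bigl(\min\{\zeta,1\}-\min\{\alpha_i\zeta,1\}\bigr)\frac{\mathrm{d}\zeta}{\zeta}=\ln\frac1{\alpha_i}.
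\]

Let $\omega(0)=0$ and $\omega(k)=\pi_k/\eta_k$ for $k\geq1$. By Lemma~\ref{lem:mean}, $\omega$ is at most $c$ and is nonincreasing on $k\geq1$. Let $\Pr$ be the measure of density $\omega(N)$ with respect to $\nu$. It is a probability measure under which $N$ has law $\pi$, and $\Pr[N_i=0]\leq c\ln(1/\alpha_i)$. Since $N\geq N_i$, we also have $\Pr[N_i=k]\leq\omega(k)\eta_k=\pi_k$ for $k\geq1$.

Let $K=N$. Almost surely, at most one of $N_1,N_2$ is zero. Let $Z=i$ if $N_i=0$, and $Z=0$ if neither is zero. If $N_i\geq1$, let $K_i=N_i$. If $N_i=0$, draw $K_i=k$ with probability proportional to $\pi_k-\Pr[N_i=k]$, for $k\geq1$. Then $K_i$ has law $\pi$.
\end{proof}

\subsection{Properties of the Records}

From now on, we fix an execution of Algorithm~\ref{algo}. Let $R(p,t)$ be the record of $p$ at its last tick at or before real time $t$. For $t<0$, let it be the record of tick $0$, which is contained in every record. Let $\theta_R(p)$ be the real time of the last tick of $p$ in $R$. Consecutive ticks of a processor are between $d/(1+\rho)$ and $d$ apart in real time.

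\begin{lemma}\label{lem:flood}
If $t'\leq t-2d\dist(p,q)$, then $R(q,t')\subseteq R(p,t)$. Moreover, for all $p,q,t$, we have $\theta_{R(p,t)}(q)\geq t-2d\dist(p,q)-d$.
\end{lemma}

\begin{proof}
The records of a processor grow with time, so it suffices to prove the inclusion for neighbors and $t'\geq0$. Then $R(q,t')$ reaches $p$ by time $t'+d\leq t-d$, and $p$ has a tick in $(t-d,t]$. The second claim follows, since $\theta_{R(q,t')}(q)\geq t'-d$.
\end{proof}

We next describe the real times that a processor must consider possible.

\begin{definition}[timing]
A \emph{timing} is a family $T$ of functions $T_p:[0,\infty)\to\mathbb{R}$, for $p\in V$, with $T_p(0)=0$ and
\[
\frac{H_p(t')-H_p(t)}{1+\rho}\leq T_p(t')-T_p(t)\leq H_p(t')-H_p(t)\qquad(0\leq t\leq t').
\]
It \emph{explains} a record $R$ if $T_p(r)-T_q(r')\in[d-u,d]$ whenever $R$ contains the receipt by $p$, at real time $r$, of a message sent by $q$ at real time $r'$. It is \emph{tame} if $|T_p(t)-T_q(t)|\leq\bar u$ for all neighbors $p,q$ and all $t$. The set of tame timings that explain $R$ is denoted by $\mathcal{T}(R)$.
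\end{definition}

Real time, $T_p(t)=t$, belongs to every $\mathcal{T}(R)$. If $R\subseteq R'$, then $\mathcal{T}(R')\subseteq\mathcal{T}(R)$. For every timing and $t\leq t'$,
\begin{equation}\label{eq:drift}
0\leq(H_p-T_p)(t')-(H_p-T_p)(t)\leq\frac{\rho}{1+\rho}\bigl(H_p(t')-H_p(t)\bigr)\leq\rho\,(t'-t).
\end{equation}
In particular, the difference of two timings is $\rho$-Lipschitz in $t$.

\begin{lemma}\label{lem:edge}
Let $T$ and $T'$ be timings that explain $R$, and let $S=T-T'$. If $p$ and $q$ are neighbors and $0\leq t\leq\theta_R(p)$, then $|S_p(t)-S_q(t)|\leq\bar u$.
\end{lemma}

\begin{proof}
If $t\leq2d$, then $|S_p(t)|$ and $|S_q(t)|$ are at most $2\rho d$. Otherwise, $q$ has a tick at a time $r'\in[t-2d,t-d)$. Its message reaches $p$ at a time $r\in[t-2d,t)$, so this receipt belongs to $R$. Both timings give the message a delay in $[d-u,d]$, hence $|S_p(r)-S_q(r')|\leq u$. Replacing $r$ and $r'$ by $t$ adds at most $4\rho d$.
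\end{proof}

A processor cannot test tameness, but it has no need to:

\begin{lemma}\label{lem:tame}
For every record $R$ and all $p,q$, we have $\delta_R(p,q)=\sup_{T\in\mathcal{T}(R)}\bigl(T_q(\theta_R(q))-T_p(\theta_R(p))\bigr)$.
\end{lemma}

\begin{proof}
The restriction of any $T\in\mathcal{T}(R)$ to the events of $R$ solves the difference constraints. Conversely, take a solution. Define $T_p$ up to time $\theta_R(p)$ by interpolating it linearly in hardware time, and let $T_p$ have slope $1$ afterwards. This is a timing that explains $R$, and it remains to show that it is tame.

Let $S_p(t)=T_p(t)-t$, which is constant after $\theta_R(p)$. Given neighbors $p,q$ and a time $t$, let $t_p=\min\{t,\theta_R(p)\}$ and $t_q=\min\{t,\theta_R(q)\}$. We may assume $t_p\geq t_q$. Then $S_p$ and $S_q$ are both constant on $[t_p,t]$. Lemma~\ref{lem:edge}, applied to $T$ and real time, gives $|T_p(t)-T_q(t)|=|S_p(t_p)-S_q(t_p)|\leq\bar u$.
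\end{proof}

For a record $R$ and a time $t\geq0$, let
\[
\Delta_{R,t}(p,q)=\sup_{T\in\mathcal{T}(R)}\bigl(T_q(t)-T_p(t)\bigr).
\]
This function satisfies the triangle inequality, and
\begin{equation}\label{eq:range}
0\leq\Delta_{R,t}(p,q)\leq\bar u\dist(p,q).
\end{equation}
When $R$ is recent, the two directions together contribute little more than $\bar u$ per edge:

\begin{lemma}\label{lem:width}
Let $a\geq0$. If $\theta_R\geq t-a$ at all processors of a shortest path from $p$ to $q$, then
\[
\Delta_{R,t}(p,q)+\Delta_{R,t}(q,p)\leq\bar u\dist(p,q)+2\rho a.
\]
\end{lemma}

\begin{proof}
The left side is the supremum of $S_q(t)-S_p(t)$ over all $S=T-T'$ with $T,T'\in\mathcal{T}(R)$. At time $\max\{t-a,0\}$, Lemma~\ref{lem:edge} bounds $S_q-S_p$ by $\bar u\dist(p,q)$. Each of $S_p$ and $S_q$ then changes by at most $\rho a$ until time $t$.
\end{proof}

\subsection{Properties of the Pulls}

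\begin{definition}[pull]
For a triple $(x,y,s)$, a time $t\geq0$, and a record $R$, let
\[
Q_R(x,y,s,t)=L_x(t)-L_y(t)+W_s[\Delta_{R,t}](x,y).
\]
The \emph{pull} of $x$ on $y$ at scale $s$ and time $t$ is $P(x,y,s,t)=Q_{R(y,\,t-6ds)}(x,y,s,t)$.
\end{definition}

By~\eqref{eq:range} and the monotonicity of $\mathcal{T}$,
\begin{equation}\label{eq:basic}
0\leq Q_R(x,y,s,t)-\bigl(L_x(t)-L_y(t)\bigr)\leq\bar us,\qquad\text{and}\qquad R\subseteq R'\ \Longrightarrow\ Q_{R'}\leq Q_R.
\end{equation}
Let $A_p=L_p-H_p$. This function is constant while $p$ is slow. While $p$ is fast, its rate is between $\mu$ and $(1+\rho)\mu\leq2\mu$.

\begin{lemma}\label{lem:time}
For every triple $(x,y,s)$ and $0\leq t\leq t'$,
\begin{align*}
P(x,y,s,t')-P(x,y,s,t)&\leq\bigl(A_x(t')-A_x(t)\bigr)-\bigl(A_y(t')-A_y(t)\bigr)+\mu\,(t'-t)\\
&\leq3\mu\,(t'-t).
\end{align*}
\end{lemma}

\begin{proof}
Hardware clock differences telescope along a route. Hence
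\begin{equation}\label{eq:tele}
Q_R(x,y,s,t)=A_x(t)-A_y(t)+W_s[F_t](x,y),
\end{equation}
where
\[
F_t(p,q)=\sup_{T\in\mathcal{T}(R)}\bigl((H_p-T_p)(t)-(H_q-T_q)(t)\bigr).
\]
By~\eqref{eq:drift}, $F_{t'}\leq F_t+\rho(t'-t)$. Since $\pi$ has mean $\sigma$, we get $W_s[F_{t'}]\leq W_s[F_t]+\mu(t'-t)$. Apply this to $R=R(y,t-6ds)$, for which $P(x,y,s,t')\leq Q_R(x,y,s,t')$ by~\eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:est}
Consider a tick of $p$ at real time $\tau$. For every scale $s$, the record $R^s$ used at this tick satisfies
\[
R(p,\tau-10ds)\subseteq R^s\subseteq R(p,\tau-8ds).
\]
Moreover, every triple $(x,y,s)$ with $p\in\{x,y\}$ satisfies $|Est(x,y,s)-Q_{R^s}(x,y,s,\tau)|\leq39\eps s$.
\end{lemma}

\begin{proof}
Let $j$ be the index of the tick. If $j\geq10s$, then tick $j-10s$ occurs in $[\tau-10ds,\tau-8ds]$, because $\rho\leq1/4$. If $j<10s$, then $\tau<10ds$ and $R^s$ is the record of tick $0$. The inclusions hold in both cases.

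Let $R=R^s$. Every processor $q$ of a $(k,s)$-route from $x$ to $y$ is within distance $s$ of $p$. By Lemma~\ref{lem:flood}, it satisfies $\tau-13ds\leq\theta_R(q)\leq\tau$. By Lemma~\ref{lem:tame} and the same telescoping as above, $Est(x,y,s)$ equals the right side of~\eqref{eq:tele} with the functions of each processor $q$ evaluated at $\theta_R(q)$. Move all these evaluations to $\tau$. The difference $A_x-A_y$ changes by at most $26\mu ds$. By~\eqref{eq:drift}, each value of $F$ on a route changes by at most $13\rho ds$, so $W_s[F]$ changes by at most $13\mu ds$.
\end{proof}

We now merge two pulls. For $s_1,s_2>0$, let
\[
\Ent(s_1,s_2)=s_1\ln\frac{s_1+s_2}{s_1}+s_2\ln\frac{s_1+s_2}{s_2}.
\]
The definition of $f$ and the concavity of the binary entropy function give
\begin{equation}\label{eq:ent}
f(s_1)+f(s_2)=f(s_1+s_2)+\gamma\Ent(s_1,s_2),\qquad \Ent(s_1,s_2)\geq\min\{s_1,s_2\}.
\end{equation}

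\begin{lemma}\label{lem:merge}
Let $(x,y,s_1)$ and $(y,z,s_2)$ be triples with $s=s_1+s_2\leq2D$. Let $t\geq0$ and $R=R(z,t-6ds)$. Then
\[
P(x,z,s,t)\geq Q_R(x,y,s_1,t)+Q_R(y,z,s_2,t)-c\,\bar u\Ent(s_1,s_2)-36\,e^{2/c}\eps\min\{s_1,s_2\}.
\]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_{R,t}$, and call $\sum_i\Delta(p_{i-1},p_i)$ the value of a route $(p_i)$. Let $M^1_k$, $M^2_k$, and $M_k$ be the largest values of a $(k,s_1)$-route from $x$ to $y$, of a $(k,s_2)$-route from $y$ to $z$, and of a $(k,s)$-route from $x$ to $z$. Logical clock values cancel, so we have to bound
\[
\Gamma=Q_R(x,y,s_1,t)+Q_R(y,z,s_2,t)-P(x,z,s,t)=\sum_k\pi_k\bigl(M^1_k+M^2_k-M_k\bigr).
\]

Take optimal routes $p_0,\ldots,p_{k_1}$ from $x$ to $y$ and $q_0,\ldots,q_{k_2}$ from $y$ to $z$. Their concatenation shows that
\begin{equation}\label{eq:m0}
M^1_{k_1}+M^2_{k_2}\leq M_{k_1+k_2}.
\end{equation}
We may also discard the second route and use $p_0,\ldots,p_{k_1-1},z$, which is a $(k_1,s)$-route. By the triangle inequality, $\Delta(p_{k_1-1},y)\leq\Delta(p_{k_1-1},z)+\sum_i\Delta(q_i,q_{i-1})$. Therefore
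\[
M^1_{k_1}+M^2_{k_2}\leq M_{k_1}+\sum_{i=1}^{k_2}\bigl(\Delta(q_{i-1},q_i)+\Delta(q_i,q_{i-1})\bigr).
\]
Shortest paths between consecutive processors of the two routes stay within distance $s$ of $z$. By Lemma~\ref{lem:flood}, we have $\theta_R\geq t-9ds$ on them. So~\eqref{eq:range} and Lemma~\ref{lem:width} give
\begin{equation}\label{eq:m2}
M^1_{k_1}+M^2_{k_2}\leq M_{k_1}+\min\{2\bar us_2,\ \bar us_2+18\rho ds\,k_2\}.
\end{equation}
In the same way, the route $x,q_1,\ldots,q_{k_2}$ gives
\begin{equation}\label{eq:m1}
M^1_{k_1}+M^2_{k_2}\leq M_{k_2}+\min\{2\bar us_1,\ \bar us_1+18\rho ds\,k_1\}.
\end{equation}

Let $s_0=\min\{s_1,s_2\}$.
\begin{description}
\item[Case 1:] $s\geq e^{2/c}s_0$.\\
Use~\eqref{eq:m2} or~\eqref{eq:m1} with $k_1=k_2$, discarding the route of smaller scale. This yields
\[
\Gamma\leq2\bar us_0\leq c\,\bar us_0\ln(s/s_0)\leq c\,\bar u\Ent(s_1,s_2).
\]
\item[Case 2:] $s<e^{2/c}s_0$.\\
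Take the variables of Lemma~\ref{lem:coupling} for $\alpha_i=s_i/s$. Then $\Gamma=\mathbb{E}[M^1_{K_1}+M^2_{K_2}-M_K]$. Use~\eqref{eq:m0} if $Z=0$, \eqref{eq:m1} if $Z=1$, and~\eqref{eq:m2} if $Z=2$. This yields
\begin{align*}
\Gamma&\leq\bar u\bigl(s_1\Pr[Z=1]+s_2\Pr[Z=2]\bigr)+18\rho ds\,\mathbb{E}[K_1+K_2]\\
&\leq c\,\bar u\Ent(s_1,s_2)+36\eps s.
\end{align*}
\end{description}
In both cases, $\Gamma\leq c\,\bar u\Ent(s_1,s_2)+36\,e^{2/c}\eps s_0$.
\end{proof}

\subsection{Proof of Closure}

\begin{lemma}\label{lem:modes}
Let $\tau$ be a time at which $P(x',y',s',\tau)\leq f(s')+3\eps$ for all triples $(x',y',s')$. Let $(x,y,s)$ be a triple with $P(x,y,s,\tau)>f(s)-6\eps$. If $y$ has a tick at time $\tau$, then it chooses fast mode. If $x$ has a tick at time $\tau$, then it chooses slow mode.
\end{lemma}

\begin{proof}
Let $p\in\{x,y\}$ have a tick at time $\tau$. The records $R^s$ and the macros below are those of $p$ at this tick. By Lemmas~\ref{lem:est} and~\ref{lem:flood}, $R^s\subseteq R(p,\tau-8ds)\subseteq R(y,\tau-6ds)$. With~\eqref{eq:basic} and Lemma~\ref{lem:est}, this gives
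\[
Est(x,y,s)\geq P(x,y,s,\tau)-39\eps s>f(s)-45\eps s.
\]
Thus $In\leq s$ if $p=y$, and $Out\leq s$ if $p=x$. It suffices to show that the other macro is larger than $s$. Assume instead that it equals some $s'\leq s$.
\begin{description}
\item[Case 1:] $p=y$.\\
Some triple $(y,z,s')$ has an estimate of at least $f(s')-45\eps s'$. Let $(x^*,y^*)=(x,z)$ and $R=R(y^*,\tau-6d(s+s'))$. By Lemma~\ref{lem:flood}, $R\subseteq R(y,\tau-6ds-4ds')$.
\item[Case 2:] $p=x$.\\
Some triple $(z,x,s')$ has an estimate of at least $f(s')-45\eps s'$. Let $(x^*,y^*)=(z,y)$ and $R=R(y^*,\tau-6d(s+s'))$. By Lemma~\ref{lem:flood}, $R\subseteq R(x,\tau-4ds-6ds')$.
\end{description}
In both cases, $R\subseteq R(y,\tau-6ds)$ and, since $s'\leq s$, also $R\subseteq R(p,\tau-10ds')\subseteq R^{s'}$. By~\eqref{eq:basic} and Lemma~\ref{lem:est}, the value of $Q_R$ at time $\tau$ exceeds $f(s)-6\eps$ on $(x,y,s)$, and is at least $f(s')-84\eps s'$ on the second triple. These two triples lead, one after the other, from $x^*$ to $y^*$. The sum of their values exceeds
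\[
f(s)+f(s')-90\eps s'.
\]

If $s+s'\leq2D$, then Lemma~\ref{lem:merge}, \eqref{eq:ent}, and~\eqref{eq:consts} give
\begin{align*}
P(x^*,y^*,s+s',\tau)&>f(s+s')+(\gamma-c\,\bar u)\Ent(s,s')-(36\,e^{2/c}+90)\eps s'\\
&\geq f(s+s')+(6\,e^{2/c}-90)\eps s'\ \geq\ f(s+s')+6\eps.
\end{align*}
If $s+s'>2D$, then~\eqref{eq:basic} and~\eqref{eq:consts} give
\begin{align*}
P(x^*,y^*,D,\tau)\geq L_{x^*}(\tau)-L_{y^*}(\tau)&>(s+s')(1.3\gamma+\bar u-45\eps)\\
&\geq2D(\gamma+\bar u+156\eps)\ \geq\ f(D)+6\eps.
\end{align*}
Either conclusion contradicts the hypothesis on $\tau$.
\end{proof}

\begin{lemma}\label{lem:closure}
For every triple $(x,y,s)$ and every $t\geq0$, we have $P(x,y,s,t)\leq f(s)$.
\end{lemma}

\begin{proof}
All pulls are $0$ at time $0$. Assume that the bound holds for all triples on $[0,t]$. We extend it to $[0,t+d]$. By Lemma~\ref{lem:time}, no pull exceeds its bound by more than $3\eps$ on $[0,t+d]$.

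Suppose that $P(x,y,s,t')>f(s)$ for some $t'\in(t,t+d]$. The modes of $x$ and $y$ during $[t,t']$ are chosen at ticks $\tau\in(t-d,t']$. At each of them, Lemma~\ref{lem:time} gives $P(x,y,s,\tau)>f(s)-6\eps$. By Lemma~\ref{lem:modes}, $x$ is slow and $y$ is fast throughout $[t,t']$. Hence $A_x(t')=A_x(t)$ and $A_y(t')-A_y(t)\geq\mu(t'-t)$. Lemma~\ref{lem:time} now gives $P(x,y,s,t')\leq P(x,y,s,t)\leq f(s)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
Algorithm~\ref{algo} is admissible. For every $1\leq\ell\leq D$, its skew at distance $\ell$ is at most
\[
f(\ell)=\gamma\,\ell\ln(D/\ell)+2(\gamma+\bar u)\,\ell.
\]
Moreover, $t\leq L_p(t)\leq(1+\rho)t$ for all $p$ and $t$.
\end{proposition}

\begin{proof}
Both modes respect Definition~\ref{def:adm}, and in particular $L_p(t)\geq t$. If $\dist(x,y)=\ell$, then $L_x(t)-L_y(t)\leq P(x,y,\ell,t)\leq f(\ell)$ by~\eqref{eq:basic} and Lemma~\ref{lem:closure}.

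If $p$ chooses fast mode at time $\tau$, then $In$ is finite. By Lemma~\ref{lem:est}, \eqref{eq:basic}, and~\eqref{eq:consts}, there are $x$ and $s$ with $L_x(\tau)-L_p(\tau)\geq f(s)-84\eps s-\bar us>3\eps$. Until the next tick of $p$, this difference loses at most $(\mu+\rho+\mu\rho)d\leq3\eps$. So a processor whose logical clock is maximal is always slow, and $\max_pL_p$ grows at rate at most $1+\rho$.
\end{proof}

\subsection{Conclusion}

The two bounds combine into our main result.

\begin{proposition}\label{prop:main}
Fix $\sigma\geq1$. There is a constant $C_\sigma$ such that the following holds whenever $\mu=\sigma\rho$. On every network of diameter $D$ and for every $1\leq\ell\leq D$, the infimum $\Lambda_\ell$ of the skews at distance $\ell$ of admissible protocols satisfies
\[
\Bigl|\Lambda_\ell-c(\sigma)\,u\,\ell\ln\frac D\ell\Bigr|\leq4u\ell+C_\sigma\,\rho d\,\ell\Bigl(1+\ln\frac D\ell\Bigr).
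\]
In particular, the optimal local skew is $(c(\sigma)+o(1))\,u\ln D+O(u)$ as $\rho d/u\to0$, uniformly over all networks.
\end{proposition}

\begin{proof}
Apply Propositions~\ref{prop:lower} and~\ref{prop:upper}, with $\gamma=cu+(4c+42\sigma e^{2/c})\rho d$ and $2(c+1)\leq4$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

When the drift during one message delay is negligible, the nested-path adversary with $b$ equal pieces is optimal to leading order: no other use of drift and delays forces a larger coefficient. For $\sigma=1$, the optimal local skew is $(\frac12+o(1))\,u\log_2D+O(u)$.

For large $\sigma$, taking $\lceil\sigma\ln\sigma\rceil$ in~\eqref{eq:c} gives $1/c\leq\ln\sigma+\ln\ln\sigma+1+o(1)$. Conversely, $1/c\geq\ln b+(\sigma/b)\ln\sigma\geq\ln\sigma+\ln\ln\sigma+1$. Thus, if the leading term is written as $u\log_BD$, the optimal base is $B=e^{1/c}\sim e\,\sigma\ln\sigma$, where the earlier upper bounds have base at most $\sigma$.

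\paragraph{Generalization: rates with respect to real time.} As in~\cite{LLW10}, one may constrain logical clocks by their rates in real time. Suppose that these rates must lie in $[1,\beta]$, where $\beta=(1+\mu)(1+\rho)$. Algorithm~\ref{algo} meets this requirement.

The lower bound also remains valid. Consider a time interval in which $p$ neither sends nor receives, and in which $H_p$ advances by $h$. Processor $p$ would behave in the same way if $H_p$ had covered this amount at rate $1+\rho$. So $L_p$ advances by at most $\beta h/(1+\rho)=(1+\mu)h$. By continuity, this holds on every interval. Section~\ref{sec:negative} uses only this inequality and the minimum rate $1$.

\paragraph{Open questions.} Our protocol forwards its whole history and reasons about distant processors. We do not know whether the coefficient $c(\sigma)$ can be reached with short messages, or from estimates of neighboring clocks alone.

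The error term in $\gamma$ is $O(\sigma^2\ln^2(2\sigma)\,\mu d)$, with a large constant, whereas the protocols of~\cite{BFLMR20,BFM23} lose only $O(\mu d)$ in $\kappa$. For large $\sigma$, our bound is therefore the better one only if $\mu d/u$ is very small. It would be useful to reduce this term. More generally, the exact coefficient is open when $\mu d$ is comparable with $u$.

Finally, the same question can be asked for dynamic networks~\cite{KLLO10} and in the presence of Byzantine faults~\cite{BLR19}.

\end{document}
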